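\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\MM}{\mathsf M}

\numberwithin{equation}{section}


\title[On the invariant $\nu(G)$: A short proof]{On the zero-sum invariant $\nu(G)$: \\ A short proof of the theorems of \\ Geroldinger, Wang, and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nontrivial finite abelian group $G$, the invariant $\nu(G)$ is the length from which on the nonzero elements missed by the subsequence sums of a zero-sum free sequence must lie in a proper coset. It equals $\dd(G)-1$ or $\dd(G)$, where $\dd(G)$ is the small Davenport constant. Geroldinger, Wang, and Yang refuted Gao's conjecture that the second value never occurs. They determined $\nu(G)$ for all groups $C_2^3\oplus C_{2n}$ and for certain groups $C_2^5\oplus C_{2n}$ and $C_2^6\oplus C_{2n}$. We give a short proof of their two main theorems. It needs no classification of extremal sequences, and the only result it quotes is a value of the Davenport constant found by Baayen in 1969.
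\end{abstract}

\maketitle

\section{Introduction}

Let $G\cong C_{n_1}\oplus\ldots\oplus C_{n_s}$, with $1<n_1\mid\ldots\mid n_s$, be a nontrivial finite abelian group. The greatest length of a zero-sum free sequence over $G$ is denoted by $\dd(G)$, and it is at least $\dd^*(G)=\sum_{i=1}^s(n_i-1)$. For a sequence $S$ over $G$, we write $\MM(S)$ for the set of nonzero elements of $G$ that are not subsequence sums of $S$. A {\it proper coset} is a set $\alpha+K$, where $K$ is a subgroup and $\alpha\in G\setminus K$. Its {\it index} is $(G\colon K)$.

The invariant $\nu(G)$ goes back to van Emde Boas \cite{Em69}. It is the least integer $\ell\ge0$ such that $\MM(S)$ lies in a proper coset whenever $S$ is zero-sum free of length at least $\ell$. If $|G|$ is even and the coset is required to have index two, one obtains the invariant $\nu_2(G)$ of \cite{Ge-Ya}. As we recall in Section~\ref{sec:2},
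\begin{equation}\label{eq:basic}
\dd(G)-1\le\nu(G)\le\nu_2(G)\le\dd(G)\,.
\end{equation}
Gao \cite[Section 3]{Ga00} expected the first inequality never to be strict.

\medskip
\noindent
{\bf Conjecture A.} The equality $\nu(G)=\dd(G)-1$ holds for all $G$.

\medskip
This is true for $p$-groups, for groups of rank at most two, for $C_2^2\oplus C_{2n}$, and for $C_2^4\oplus C_{2n}$ with $n>70$ odd (see \cite{Ge-Ya} and the references there). Geroldinger, Wang, and Yang showed that it fails in general. Their main results \cite[Theorems 1.1 and 1.2]{GWY} read as follows.

\begin{theorem}\label{thm:1}
Let $n\in\N$ and $G=C_2^3\oplus C_{2n}$. Then $\dd(G)=\dd^*(G)$, and
\begin{enumerate}
\item $\nu(G)=\nu_2(G)=\dd(G)$ if $n$ is odd and $n\ge3$;
\item $\nu(G)=\nu_2(G)=\dd(G)-1$ if $n$ is even or $n=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $n\in\N$, $r\in\{5,6\}$, and $G=C_2^r\oplus C_{2n}$. Then
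\begin{enumerate}
\item $\dd(G)=\dd^*(G)+1$ and $\nu(G)=\nu_2(G)=\dd(G)$ if $n=3$;
\item $\dd(G)=\dd^*(G)$ and $\nu(G)=\nu_2(G)=\dd(G)-1$ if $n\le2$ or $4\mid n$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof of both theorems. The main change concerns Theorem~\ref{thm:1} for even $n$. In \cite{GWY}, this case is based on a classification of the sequences of length nine over $C_2^3\oplus C_4$ that have no zero-sum subsequence of length in $[1,4]$, and on a lifting lemma for these sequences (\cite[Lemmas 4.1 and 4.2]{GWY}). That route uses results of Fan and Zhong \cite{Fa-Zh} and of Gao, Hou, Schmid, and Thangadurai \cite{GHST}.

We look instead at one element $x\in\MM(S)$ at a time and adjoin $-x$ to $S$. In the critical case, the new term belongs to a four-term subsequence with sum in $4G$, and an exchange argument on these four terms (Lemma~\ref{lem:exchange}) places $x$ in a fixed coset of index two. The structure of $S$ plays no role. The same setting yields Theorem~\ref{thm:2}.2, for which \cite{GWY} invokes a theorem of Luo \cite{Luo}, and the required Davenport constants for even $n$. Thus the classification, the lifting lemma, and the results of \cite{Fa-Zh,GHST,Luo} are all dispensed with.

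Several ingredients are retained from \cite{GWY}: the sequences that violate Conjecture~A, the reduction to a quotient which is a $2$-group, and the counting argument for $\dd(C_2^6\oplus C_6)\le12$, which we present in a shorter form. As in \cite{GWY}, we quote the classical value of $\dd(C_2^3\oplus C_{2n})$ for odd $n$ (Lemma~\ref{lem:baayen}). Everything else is proved here. Sections~\ref{sec:2} and~\ref{sec:3} contain the tools, and the two theorems are deduced in Sections~\ref{sec:4} and~\ref{sec:5}.

\section{Background on Sequences and on Davenport Constants}\label{sec:2}

For $a,b\in\Z$, let $[a,b]=\{j\in\Z\colon a\le j\le b\}$. Sequences over $G$ are finite, unordered, and written multiplicatively. Thus $T\mid S$ means that $T$ is a subsequence of $S$, and subsequences of $S$ are {\it disjoint} if their product divides $S$. We denote by $|S|$ the length of $S$, by $\sigma(S)$ its sum, and by $\Sigma^*(S)=\{\sigma(T)\colon T\mid S\}$ the set of its subsequence sums, the empty sum included. Hence $\MM(S)=G\setminus\Sigma^*(S)$. The sequence $S$ is {\it zero-sum free} if no nonempty subsequence has sum zero. In that case,
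\begin{equation}\label{eq:adjoin}
x\in\MM(S)\quad\Longleftrightarrow\quad(-x)S\ \text{ is zero-sum free}\,.
\end{equation}
In particular, $\MM(S)=\emptyset$ if $|S|=\dd(G)$, which gives the upper bound in \eqref{eq:basic}. For the lower bound we may suppose that $\dd(G)\ge2$. If $ghT$ is zero-sum free of length $\dd(G)$, with $g,h\in G$, then $\MM(T)$ contains $-g$, $-h$, and $-g-h$ by \eqref{eq:adjoin}. No proper coset contains these three elements, whence $\nu(G)>\dd(G)-2$.

In the first lemma, the value of $\dd(P)$ is due to Olson \cite{Ol69a}, and that of $\nu_2(P)$ is contained in \cite[Theorem 3.5]{Ge-Ya}. We include the usual group algebra argument.

\begin{lemma}\label{lem:2-group}
If $P$ is a nontrivial finite abelian $2$-group, then $\dd(P)=\dd^*(P)$ and $\nu(P)=\nu_2(P)=\dd(P)-1$.
\end{lemma}

\begin{proof}
Let $P=\bigoplus_i\langle e_i\rangle$, where $e_i$ has order $n_i$. In the group algebra $\F_2[P]$, every element $1+X^g$ lies in the ideal generated by the elements $1+X^{e_i}$, and $(1+X^{e_i})^{n_i}=0$. So any product of more than $\dd^*(P)$ factors of the form $1+X^g$ vanishes.

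Let $S=g_1\cdot\ldots\cdot g_\ell$ be zero-sum free, and write $f=\prod_{i}(1+X^{g_i})=\sum_{x\in P}c(x)X^x$. Then $c(0)=1$, and $c$ vanishes on $\MM(S)$. As $f\ne0$, we get $\ell\le\dd^*(P)$. If $\ell\ge\dd^*(P)-1$, then $(1+X^{-x})(1+X^{-y})f=0$ for all $x,y\in P$, and the coefficient of $X^0$ gives $1+c(x)+c(y)+c(x+y)=0$. Thus $\lambda=1+c$ is a homomorphism $P\to\F_2$, and $\MM(S)\subseteq\lambda^{-1}(1)$. The latter set is empty or a proper coset of index two, and \eqref{eq:basic} completes the proof.
\end{proof}

The next bound is also well known. It is obtained by Olson's device of recording the length in an extra coordinate (\cite{Ol69b}).

\begin{lemma}\label{lem:short}
Let $P$ be a finite abelian $2$-group, let $m\ge2$ be a power of $2$, and let $\varepsilon\in\{0,1\}$. If $\dd(P)\le2m-2-\varepsilon$, then every sequence $S$ over $P$ with $|S|\ge\dd(P)+m-\varepsilon$ has a zero-sum subsequence with length in $[1,m]$.
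\end{lemma}

\begin{proof}
We may suppose that $S=g_1\cdot\ldots\cdot g_\ell$ with $\ell+\varepsilon=\dd(P)+m<3m$. By Lemma~\ref{lem:2-group}, $\dd(P\oplus\Z/m\Z)=\dd(P)+m-1$. Hence $(0,1)^\varepsilon\prod_i(g_i,1)$ has a nonempty zero-sum subsequence, necessarily of length $m$ or $2m$. Discarding the auxiliary term, we obtain a nonempty zero-sum subsequence $T\mid S$ with $|T|\le m$ or $2m-\varepsilon\le|T|\le2m$. In the second case $|T|\ge\dd(P)+2$, so $T$ is a product of two nonempty zero-sum sequences, and one of them has length at most $m$.
\end{proof}

\begin{lemma}[Baayen]\label{lem:baayen}
If $n\in\N$ is odd, then $\dd(C_2^3\oplus C_{2n})=2n+2$.
\end{lemma}

\begin{proof}
See \cite{Ba69}.
\end{proof}

The following bound, and the count of pairs which ends its proof, are from \cite[Proposition 2.5]{GWY}. By taking characters with values in $\F_3$ on a subspace of prescribed dimension, as Liu does in \cite[Section 5.1]{Liu}, one reaches this count through a single comparison of coefficients.

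\begin{proposition}\label{prop:twelve}
We have $\dd(C_2^6\oplus C_6)\le12$.
\end{proposition}

\begin{proof}
Assume that $\prod_{i=1}^{13}(u_i,c_i)$ is zero-sum free over $\F_2^7\oplus\F_3\cong C_2^6\oplus C_6$. Choose a six-dimensional subspace $V$ of $\{v\in\F_2^{13}\colon\sum_iv_iu_i=0\}$. The function
\[
f\colon V\to\F_3\,,\qquad f(v)=\sum_{i\colon v_i=1}c_i=\sum_{i=1}^{13}c_i\big((-1)^{v_i}-1\big)\,,
\]
vanishes at $0$ and nowhere else. The $64$ characters $V\to\{\pm1\}\subseteq\F_3$ are linearly independent over $\F_3$, and their sum is the indicator function of $\{0\}$, because $64=1$ in $\F_3$. Hence $f^2=-\sum_{\chi\ne1}\chi$. On the other hand, $f=\sum_{j=1}^ta_j\chi_j$ with $t\le14$, distinct characters $\chi_j$, and $a_j\in\{\pm1\}$, so that $f^2=t-\sum_{i<j}a_ia_j\chi_i\chi_j$. Therefore $3\mid t$, and
\begin{equation}\label{eq:pairs}
\sum_{i<j,\ \chi_i\chi_j=\chi}a_ia_j=1\quad\text{for each of the $63$ characters $\chi\ne1$}\,.
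\end{equation}
This forces $\binom t2\ge63$, whence $t=12$ and there are $66$ pairs. So two pairs have the same product. They must be disjoint, say $\chi_1\chi_2=\chi_3\chi_4$, and then $\chi_1\chi_3=\chi_2\chi_4$ and $\chi_2\chi_3=\chi_1\chi_4$. Since $66=63+3$, each of these three distinct characters arises from exactly two pairs. Two signs add up to $1$ in $\F_3$ only if both equal $-1$. Thus \eqref{eq:pairs} gives $a_1a_2=a_1a_3=a_2a_3=-1$, which is impossible.
\end{proof}

\section{Blocks and an exchange argument}\label{sec:3}

We begin with a test that will be applied to all the counterexamples.

\begin{lemma}\label{lem:test}
Let $G=C_2^r\oplus\langle e\rangle$ and $A\subseteq G$. Suppose that two elements of $A$ differ by $e$, and that some odd number of elements of $A$ have their sum in $\langle e\rangle$. Then $A$ lies in no proper coset.
\end{lemma}

\begin{proof}
Let $A\subseteq\alpha+K$ for a subgroup $K$. The first hypothesis gives $e\in K$, whence $2\alpha\in\langle e\rangle\subseteq K$. The second then gives $t\alpha\in K$ for an odd integer $t$. Thus $\alpha\in K$.
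\end{proof}

For the rest of this section, let $m\ge2$ be a power of $2$, let $k\in\N$ and $r\in[1,m-1]$, and set
\[
G=C_2^r\oplus C_{km}\,,\qquad H=mG\cong C_k\,,\qquad P=G/H\cong C_2^r\oplus C_m\,.
\]
Let $\varphi\colon G\to P$ be the quotient map. By Lemma~\ref{lem:2-group},
\[
\dd(P)=r+m-1\le2m-2\qquad\text{and}\qquad\dd^*(G)=(k-1)m+\dd(P)\,.
\]
A {\it block} is a nonempty sequence over $G$ whose sum lies in $H$. It is {\it short} if its length is at most $m$. The next two statements are the standard inductive method, in the form we need (compare the proofs of \cite[Theorems 3.6 and 1.1]{GWY}).

\begin{lemma}\label{lem:blocks}
Let $S=B_1\cdot\ldots\cdot B_jR$ be zero-sum free, where $B_1,\ldots,B_j$ are blocks.
\begin{enumerate}
\item If $j=k-1$, then $\varphi(R)$ is zero-sum free and $\varphi(\MM(S))\subseteq\MM(\varphi(R))$.
\item If $j=k-2$, then all blocks dividing $R$ have the same sum.
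\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is zero-sum free, the partial sums $\sigma(B_1\cdot\ldots\cdot B_i)$, for $i\in[0,j]$, are $j+1$ distinct elements of $H$, and none of them equals $-\sigma(B)$ for a block $B\mid R$. If $j=k-2$, this leaves only one value for $\sigma(B)$. If $j=k-1$, it leaves none, so $\varphi(R)$ is zero-sum free. In this case the partial sums fill $H$, whence $H+\Sigma^*(R)\subseteq\Sigma^*(S)$, and the asserted inclusion follows.
\end{proof}

\begin{proposition}\label{prop:inductive}
With the above notation, the following statements hold.
\begin{enumerate}
\item We have $\dd(G)=\dd^*(G)$. Every zero-sum free sequence of this length has the form $B_1\cdot\ldots\cdot B_{k-1}R$, where the $B_i$ are blocks of length $m$ and $|R|=\dd(P)$.
\item If $S$ is zero-sum free of length $\dd(G)-1$ and has $k-1$ disjoint short blocks, then $\MM(S)$ lies in a proper coset of index two.
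\item If $r\le m-2$, then $\nu(G)=\nu_2(G)=\dd(G)-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $S$ be zero-sum free with $|S|\ge\dd^*(G)$. After the removal of at most $k-2$ short blocks, at least $\dd(P)+m$ terms remain, and Lemma~\ref{lem:short} with $\varepsilon=0$ provides another short block. Hence $S=B_1\cdot\ldots\cdot B_{k-1}R$ with short blocks $B_i$, and $|R|\le\dd(P)$ by Lemma~\ref{lem:blocks}.1. Since $|S|\ge(k-1)m+\dd(P)$, equality holds in all these bounds.

2. Let $R$ be what remains when the $k-1$ blocks are removed. Then $|R|\ge\dd(P)-1$, and $\varphi(R)$ is zero-sum free by Lemma~\ref{lem:blocks}.1. By Lemma~\ref{lem:2-group}, $\MM(\varphi(R))$ lies in a proper coset of index two in $P$. The preimage of this coset is a proper coset of index two in $G$, and it contains $\MM(S)$ by Lemma~\ref{lem:blocks}.1.

3. Now $\dd(P)\le2m-3$. Removing blocks as in 1., but with $\varepsilon=1$, we find $k-1$ disjoint short blocks in every sequence of length $\dd(G)-1$. So the claim follows from 2. and \eqref{eq:basic}.
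\end{proof}

The next lemma is the key to the case $r=3$ and $m=4$, which Proposition~\ref{prop:inductive}.3 just fails to cover. Its closing contradiction also occurs in the proof of \cite[Lemma 4.2]{GWY}, where it is derived from the explicit form of the sequence. Here it comes from the maximal length of the sequence alone.

\begin{lemma}\label{lem:exchange}
Suppose that $m\ge4$. Let $B_1\cdot\ldots\cdot B_{k-1}R$ be a zero-sum free sequence as in Proposition~\ref{prop:inductive}.1, and let $B$ be one of the blocks $B_i$. Then at most one term $g$ of $B$, counted with multiplicity, satisfies $2g\in H$.
\end{lemma}

\begin{proof}
Consider a factorization $B=AA'$ into nonempty sequences with $2\sigma(A)\in H$. Then $\sigma(A')\equiv-\sigma(A)\equiv\sigma(A)$ modulo $H$. As $\varphi(R)$ is zero-sum free of length $\dd(P)$, we have $\Sigma^*(\varphi(R))=P$. So there is a subsequence $C\mid R$ such that both $AC$ and $A'C$ are blocks. They divide $BR$, and Lemma~\ref{lem:blocks}.2, applied with the other $k-2$ blocks $B_i$, shows that they have the same sum. Thus $\sigma(A)=\sigma(A')$, that is,
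\[
2\sigma(A)=\sigma(B)\,.
\]
Now assume that $ab\mid B$ with $2a,2b\in H$. Since $|B|=m>2$, we may take for $A$ each of $a$, $b$, and $ab$. This gives $\sigma(B)=2a+2b=2\sigma(B)$. Hence $\sigma(B)=0$, although $B$ is zero-sum free.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Write $G=\langle e_1\rangle\oplus\langle e_2\rangle\oplus\langle e_3\rangle\oplus\langle e\rangle$, where the $e_i$ have order $2$ and $e$ has order $2n$.

1. Let $n\ge3$ be odd. Then $\dd(G)=\dd^*(G)=2n+2$ by Lemma~\ref{lem:baayen}. Put $e_4=e_1+e_2+e_3$ and, following \cite{GWY}, consider the sequence
\[
S=e^{2n-3}\prod_{i=1}^4\Big(e_i+\frac{n+1}2\,e\Big)
\]
of length $\dd(G)-1$. A nonempty subsequence with sum in $\langle e\rangle$ uses none or all of the four terms of the product. Its sum is $je$ with $j\in[1,2n-3]$ or $j\in[2,2n-1]$, respectively, so $S$ is zero-sum free.

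Let $u\in\{e_1+e_2,\,e_1+e_3,\,e_2+e_3\}$. A subsequence with sum in $u+\langle e\rangle$ uses exactly two of these four terms, so its sum is $u+je$ with $j\in[n+1,3n-2]$. Hence $u+(n-1)e$ and $u+ne$ belong to $\MM(S)$. These two elements differ by $e$, and the three elements $u+ne$ have their sum in $\langle e\rangle$. Lemma~\ref{lem:test} gives $\nu(G)>\dd(G)-1$, and \eqref{eq:basic} yields the claim.

\smallskip
2. For $n=1$ we apply Lemma~\ref{lem:2-group}. Let $n=2k$, and use Section~\ref{sec:3} with $r=3$ and $m=4$. Then $\dd(G)=\dd^*(G)$ by Proposition~\ref{prop:inductive}.1. The subgroup
\[
K=\{g\in G\colon2g\in H\}=\langle e_1,e_2,e_3,2e\rangle
\]
has index two and contains $H=\langle4e\rangle$.

Let $S$ be zero-sum free of length $\dd(G)-1$. In view of \eqref{eq:basic}, we have to place $\MM(S)$ in a proper coset of index two. By Proposition~\ref{prop:inductive}.2, we may suppose that $S$ does not have $k-1$ disjoint short blocks.

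Let $x\in\MM(S)$. By \eqref{eq:adjoin}, the sequence $(-x)S$ is zero-sum free of length $\dd(G)$, so $(-x)S=B_1\cdot\ldots\cdot B_{k-1}R$ as in Proposition~\ref{prop:inductive}.1. Since $B_1\cdot\ldots\cdot B_{k-1}$ does not divide $S$, one of these blocks, say $B$, contains $-x$. As $\sigma(B)\in K$, an even number of the four terms of $B$ lie outside $K$, and hence an even number lie in $K$. By Lemma~\ref{lem:exchange} the latter number is at most one, so it is zero. Thus $x\notin K$, and we have shown that $\MM(S)\subseteq e+K$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
1. For $r\in\{5,6\}$, let $G_r=\langle e_1\rangle\oplus\ldots\oplus\langle e_r\rangle\oplus\langle e\rangle$, where the $e_i$ have order $2$ and $e$ has order $6$. We take from \cite{GWY} the sequences
\[
S_5=\prod_{i=1}^5(e_i+e)(e_i+4e)\qquad\text{and}\qquad S_6=e_6S_5\,,
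\]
which satisfy $|S_r|=r+5=\dd^*(G_r)$. A nonempty subsequence of $S_r$ with sum in $\langle e\rangle$ consists of $j\in[1,5]$ of the five displayed pairs, and its sum is $-je\ne0$. So $S_r$ is zero-sum free.

Put $u=e_1+\ldots+e_5$ and let $i\in[1,5]$. A subsequence of $S_r$ with sum $u+je$ divides $S_5$ and has length $5$. One with sum $u+e_i+je$ divides $S_5$ and has length $4$ or $6$. In both cases $j$ is congruent to the length modulo $3$. Therefore $\MM(S_r)$ contains $u$, $u+e$, and the five elements $u+e_i+2e$, which add up to $4e$. By Lemma~\ref{lem:test}, $\MM(S_r)$ lies in no proper coset.

Since $\MM(S_r)\ne\emptyset$, \eqref{eq:adjoin} gives $\dd(G_r)\ge r+6$. Conversely, $\dd(G_5)+1\le\dd(G_6)\le12$, by adjoining $e_6$ and by Proposition~\ref{prop:twelve}. Hence $\dd(G_r)=r+6=\dd^*(G_r)+1$. It follows that $\nu(G_r)>|S_r|=\dd(G_r)-1$, and we conclude by \eqref{eq:basic}.

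\smallskip
2. For $n\le2$ we apply Lemma~\ref{lem:2-group}. For $4\mid n$ we apply parts 1 and 3 of Proposition~\ref{prop:inductive} with $m=8$ and $k=n/4$, as we may because $r\le6=m-2$.
\end{proof}

\end{document}
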